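# Shrink, discard, cluster: a short proof of list-decodable mean estimation in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that an $\alpha$ fraction of $N\ge d/\alpha$ points in $\mathbb R^d$ is drawn from a distribution with covariance at most $\sigma^2I$, and the rest are adversarial. Cherapanamjeri, Mohanty and Yau showed how to find $O(1/\alpha)$ vectors, one of them within $O(\sigma/\sqrt\alpha)$ of the mean, in time $\widetilde O(Nd\,\mathrm{poly}(1/\alpha))$. We give a short, self-contained proof. It uses no semidefinite programming, matrix multiplicative weights or approximate PCA. It also gives running time $\widetilde O(Nd/\alpha)$ for every $\alpha$.

## 1. Introduction

We prove the main theorem of [CMY20], with an explicit running time.

**Theorem 1.** *Let $\mathcal D$ be a distribution on $\mathbb R^d$ with unknown mean $\mu$ and covariance $\preceq\sigma^2I$. Let $N\ge d/\alpha$. A data set consists of $\alpha N$ independent samples from $\mathcal D$ and $(1-\alpha)N$ arbitrary points, which may depend on the samples. There is a randomized algorithm that, given the data set, $\alpha$ and $\sigma$, runs in time*
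$$O\big(Nd\,(\alpha^{-1}+\log^2 d)\log^2 d\big)$$
*and outputs at most $4/\alpha$ vectors. With probability at least $1-d^{-10}$, one of them is within $O(\sigma/\sqrt\alpha)$ of $\mu$.*

As in earlier work, real arithmetic and Gaussian sampling have unit cost. We assume $d\ge2$, since the probability bound is empty for $d=1$. Our constants are large and are chosen to be easy to check.

### Previous results

List-decodable learning was introduced in [BBV08]. Charikar, Steinhardt and Valiant [CSV17] gave the first polynomial-time algorithm for this problem. Error $\Omega(\sigma/\sqrt\alpha)$ is necessary for lists of size $O(1/\alpha)$ [DKS18].

| Source | Error, in units of $\sigma/\sqrt\alpha$ | Time |
|---|---|---|
| [CSV17] | $O(\sqrt{\log(1/\alpha)})$ | polynomial |
| [KS17] | $O(1)$ | polynomial |
| [DKK20] | $O(\log(1/\alpha))$ | $\widetilde O(N^2d/\alpha^2)$ |
| [CMY20] | $O(1)$ | $\widetilde O(Nd\,\mathrm{poly}(1/\alpha))$ |
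| [DKKLT21], SIFT | $O(1)$ | $\widetilde O(N^2d/\alpha)$ |
| [DKKLT21], fast version | $O(1)$ | $\widetilde O(Nd/\alpha+\alpha^{-6})$ |
| [DKKLT21], variant | $O(\sqrt{\log(1/\alpha)})$ | $\widetilde O(Nd/\alpha)$ |
| [DKKLT22] | $O(\log(1/\alpha))$ | $O(N^{1+\epsilon}d)$, fixed $\epsilon>0$ |
| **This paper** | $O(1)$ | $\widetilde O(Nd/\alpha)$ |

We know of two earlier proofs that achieve both optimal error and nearly linear time.

- The proof in [CMY20] descends a nonconvex cost function. To evaluate that function it builds a packing/covering SDP solver for Ky Fan norms. The solver needs approximate entropic projections onto the Fantope and a refined analysis of PCA.
- The proof in [DKKLT21] starts from the filter SIFT, which is simple but takes quadratic time. It accelerates SIFT by a "win-win-win" analysis of a Ky Fan matrix multiplicative weights procedure, whose regret bound must be proved under approximate PCA.

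### What is new

Our contribution is a simpler algorithm and proof. It replaces the machinery above by one loop with a two-line update, analysed in Lemma 5. The proof uses elementary linear algebra and the inequalities of Markov, Jensen and Hölder. No result from the literature is used as a black box. As a by-product, we remove the additive $\alpha^{-6}$ from the running time of [DKKLT21] without losing accuracy.

The idea is as follows. A filter finds a direction of large variance, charges each point its squared coordinate in that direction, and discards heavily charged points. When inliers are a minority, the large variance may be caused by $\mu$ itself, so the inliers can be charged repeatedly. We prevent this by one rule: **whenever we charge along a direction, we also contract all the data along it.** The charges to $\mu$ then telescope. Moreover, the part of the data removed by the contractions is a denoised copy of the data, in which most inliers lie in a ball of radius $O(\sigma/\sqrt\alpha)$.

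Several ingredients are borrowed, and we reprove those we use.

- Filtering originates in [DKK+16] and was made fast in [DHL19].
- The potential $\operatorname{tr}A^q$ with random directions $A^pg$ is from [DKKLT22]; see also [DKPP23]. The trace inequality behind it appears in [JLT20].
- Denoising by a linear map before clustering goes back to [VW04] and is used in [DKKLT21].
- A trace budget of order $1/\alpha$, and alternation with clustering to reduce the radius, appear in the SDP-based algorithm of [CSV17].
- Lemma 6 is [CSV17, Proposition 1.1] with different constants, proved by the barrier method of [BSS12].

## 2. The algorithm

We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. Section 6 reduces Theorem 1 to the following statement about a fixed data set.

**Theorem 2.** *Let $x_1,\dots,x_N,\mu\in\mathbb R^d$. Suppose that some $G\subseteq[N]$ satisfies*
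$$|G|\ge\alpha N\qquad\text{and}\qquad\frac1{|G|}\sum_{i\in G}(x_i-\mu)(x_i-\mu)^\top\preceq I .$$
*Then the algorithm below runs in the time stated in Theorem 1 and outputs at most $2/\alpha$ vectors. With probability at least $1-d^{-11}$, one of them is within $O(1/\sqrt\alpha)$ of $\mu$.*

We use the second-moment hypothesis in only one way. For any matrix $B$ with $d$ columns, the average of $\|B(x_i-\mu)\|^2$ over $G$ is at most $\|B\|_F^2$. By Markov's inequality,
$$\|Bx_i-B\mu\|\le2\|B\|_F\quad\text{for at least three quarters of the }i\in G. \tag{$\star$}$$
This holds for every $B$, so $B$ may depend on the data and on the algorithm's random choices.

Fix the parameters
$$K=\frac{2^{27}}{\alpha},\qquad \delta=d^{-12},\qquad p=\lceil\log_2d\rceil,\qquad q=2p+1,$$
$$m=\big\lceil K+8q\log_2(Kd/\delta)\big\rceil,\qquad \eta=K/m.$$
Then $0<\eta\le1$ and $m=O(\alpha^{-1}+\log^2d)$.

**Cluster$(z_1,\dots,z_N;\,r)$**

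1. Set $L=\emptyset$.
2. Repeat $\lceil(2/\alpha)\ln(1/\delta)\rceil$ times: pick $j\in[N]$ uniformly at random, and add $z_j$ to $L$ if both of the following hold.
   - At least $\alpha N/2$ indices $i$ satisfy $\|z_i-z_j\|\le4r$.
   - Every point of $L$ is at distance more than $8r$ from $z_j$.
3. Return $L$.

**Shrink$(L,R)$**

1. Let $P$ be the orthogonal projection onto $\operatorname{span}(L)^\perp$. Give each $i\in[N]$ the *residual* $y_i=Px_i$ and the *score* $s_i=\|y_i\|^2/d$. Call $i$ *active* as long as $s_i\le16R^2$.
2. Repeat $m$ times:
   - Let $A=\sum_{i\text{ active}}y_iy_i^\top$. Draw $g\sim\mathcal N(0,I)$, and put $u=A^pg$ and $v=u/\|u\|$. If $u=0$, put $v=0$.
   - For every $i\in[N]$, active or not, update in this order:
$$s_i\leftarrow s_i+\eta\langle v,y_i\rangle^2,\qquad y_i\leftarrow y_i-\eta\langle v,y_i\rangle v .$$
3. Return the points $z_i=x_i-y_i$ for $i\in[N]$.

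**Main algorithm**

1. Set $L\leftarrow\text{Cluster}(x_1,\dots,x_N;\sqrt d)$ and $R\leftarrow10\sqrt d$.
2. While $R>80\sqrt K$: set $L\leftarrow\text{Cluster}(\text{Shrink}(L,R);\,2\sqrt K)$, and then $R\leftarrow R/2$.
3. Return $L$.

We will show that the main loop maintains $\operatorname{dist}(\mu,L)\le R$.

## 3. Analysis of Cluster

**Lemma 3.** *Cluster always returns at most $2/\alpha$ points. Suppose $z_i=Wx_i$ for all $i$, where $\|W\|_F\le r$. Then $\operatorname{dist}(W\mu,L)\le10r$ with probability at least $1-\delta$.*

*Proof.* The balls of radius $4r$ around the points of $L$ are disjoint, and each contains $z_i$ for at least $\alpha N/2$ indices $i$. Hence $|L|\le2/\alpha$.

By $(\star)$, at least $3\alpha N/4$ indices satisfy $\|z_i-W\mu\|\le2r$. With probability at least $1-\delta$, one such index $j$ is picked. All these points are within $4r$ of $z_j$, so $z_j$ passes the first test. Thus either $z_j$ is added, or $L$ already has a point within $8r$ of it. ∎

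## 4. Analysis of Shrink

We need one standard trace inequality.

**Lemma 4.** *If $0\preceq M\preceq A$ and $C$ is a square matrix with $\|C\|\le1$, then*
$$\operatorname{tr}\big((CMC^\top)^q\big)\le\operatorname{tr}(M^q)\le\operatorname{tr}(A^{q-1}M).$$

*Proof.* The matrix $CMC^\top$ has the same eigenvalues as $M^{1/2}C^\top CM^{1/2}\preceq M$. Eigenvalues are monotone under $\preceq$, which gives the first inequality.

For the second, let $w$ be a unit eigenvector of $M$ with eigenvalue $\lambda$. By Jensen's inequality, $w^\top A^{q-1}w\ge(w^\top Aw)^{q-1}\ge\lambda^{q-1}$. Multiply by $\lambda$ and sum over an orthonormal eigenbasis of $M$. ∎

**Lemma 5.** *Suppose $|L|\le2/\alpha$, $\operatorname{dist}(\mu,L)\le R$ and $R\ge80\sqrt K$. Then Shrink$(L,R)$ returns $z_i=Wx_i$ for a matrix $W$ with $\|W\|_F\le2\sqrt K$. With probability at least $1-\delta$, we also have $\|W\mu-\mu\|\le R/4$.*

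*Proof.* Number the rounds $t=0,\dots,m-1$, and let $v_t$ be the direction used in round $t$. After $t$ rounds the residuals are $Q_tx_i$, where
$$Q_0=P,\qquad Q_{t+1}=(I-\eta v_tv_t^\top)Q_t .$$
Thus $\|Q_t\|\le1$, and $W=I-Q_m$. Let $S_t$ be the active set after $t$ rounds. Scores never decrease, so $S_0\supseteq S_1\supseteq\dots\supseteq S_m$. Put
$$A_t=\sum_{i\in S_t}(Q_tx_i)(Q_tx_i)^\top,\qquad \Lambda=\frac{\alpha NR^2}{128}.$$

**Step 1: $W$ is small.** We have $\operatorname{tr}Q_0\ge d-|L|\ge d-K$, and
$$\operatorname{tr}Q_t-\operatorname{tr}Q_{t+1}=\eta\,v_t^\top Q_tv_t\le\eta .$$
Since $\eta m=K$, this gives $\operatorname{tr}Q_m\ge d-2K$. Also $\|Q_m\|_F^2\le d$. Therefore
$$\|W\|_F^2=d-2\operatorname{tr}Q_m+\|Q_m\|_F^2\le4K .$$

**Step 2: three quarters of $G$ stay active.** The final score of $i$ is $\|Bx_i\|^2$, where $B$ is obtained by stacking $P/\sqrt d$ and the $m$ rows $\sqrt\eta\,v_t^\top Q_t$. We have $\|B\|_F^2\le1+K\le R^2$.

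Since $P$ annihilates $L$, we have $\|P\mu\|\le R$. The charges to $\mu$ telescope, because
$$\eta\langle v_t,Q_t\mu\rangle^2\le(2\eta-\eta^2)\langle v_t,Q_t\mu\rangle^2=\|Q_t\mu\|^2-\|Q_{t+1}\mu\|^2 .$$
Summing over $t$ gives $\|B\mu\|^2\le R^2/d+R^2\le4R^2$. By $(\star)$, at least three quarters of the $i\in G$ satisfy $\|Bx_i\|\le2R+2R$, and so lie in $S_m$.

**Step 3: if $\|W\mu-\mu\|>R/4$, then $\|A_m\|\ge\Lambda$.** The hypothesis says that $\|Q_m\mu\|>R/4$. Let $w=Q_m\mu/\|Q_m\mu\|$ and apply $(\star)$ to the row vector $w^\top Q_m$, whose norm is at most $1$. At least three quarters of the $i\in G$ satisfy
$$\langle w,Q_mx_i\rangle\ge R/4-2\ge R/8 .$$
By Step 2, at least half of the $i\in G$ satisfy this and also lie in $S_m$. Hence $w^\top A_mw\ge(\alpha N/2)(R/8)^2=\Lambda$.

It remains to show that $\|A_m\|<\Lambda$ with probability at least $1-\delta$. We use the potential $\Phi_t=\operatorname{tr}(A_t^q)$.

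**Step 4: the effect of one round.** Fix $t$ and condition on the earlier rounds. Write $y_i=Q_tx_i$ and
$$\tau_i=\|A_t^py_i\|^2=y_i^\top A_t^{q-1}y_i .$$
Apply Lemma 4 with $A=A_t$, $M=\sum_{i\in S_{t+1}}y_iy_i^\top$ and $C=I-\eta v_tv_t^\top$. For every outcome of the round,
$$\Phi_{t+1}\le\sum_{i\in S_{t+1}}\tau_i\le\sum_{i\in S_t}\tau_i=\Phi_t. \tag{1}$$

The vector $u=A_t^pg$ satisfies $\langle u,y_i\rangle\sim\mathcal N(0,\tau_i)$ and $\mathbb E\|u\|^2=\operatorname{tr}(A_t^{q-1})$. Say that $i$ is *missed* if $256\langle u,y_i\rangle^2<\tau_i$. The standard Gaussian density is below $1/2$, so each $i$ is missed with probability at most $1/16$. Call the round *lucky* if
$$\sum_{i\in S_t\text{ missed}}\tau_i\le\Phi_t/4\qquad\text{and}\qquad\|u\|^2\le4\operatorname{tr}(A_t^{q-1}).$$
By Markov's inequality, each condition fails with probability at most $1/4$. So the round is lucky with conditional probability at least $1/2$.

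If $i$ is not missed, then $\tau_i\le256\|u\|^2\langle v_t,y_i\rangle^2$. Splitting the first sum in (1) into missed and other indices shows that, in a lucky round,
$$\Phi_{t+1}\le\frac{\Phi_t}4+2^{10}\operatorname{tr}(A_t^{q-1})\,e_t,\qquad\text{where }\ e_t=\sum_{i\in S_{t+1}}\langle v_t,Q_tx_i\rangle^2. \tag{2}$$

**Step 5: counting rounds.** Let $X$ be the number of lucky rounds. Step 4 gives $\mathbb E\,3^{-X}\le(2/3)^m$. By Markov's inequality,
$$\Pr[X<m/4]\le(16/27)^{m/4}\le2^{-m/8}\le\delta .$$
Assume from now on that $X\ge m/4$.

The quantity $\eta e_t$ is the total score gained in round $t$ by the indices that are still active afterwards. Each index gains at most $16R^2$ in total over such rounds, so $\sum_t\eta e_t\le16NR^2$. That is,
$$\frac1m\sum_{t=0}^{m-1}e_t\le\frac{16NR^2}K=2^{-16}\Lambda .$$
Thus at most $m/8$ rounds have $e_t>2^{-13}\Lambda$. At least $m/8$ rounds are therefore lucky and have $e_t\le2^{-13}\Lambda$.

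Suppose for a contradiction that $\|A_m\|\ge\Lambda$. By (1), $\Phi_t\ge\Phi_m\ge\Lambda^q$ for all $t$. Hölder's inequality and $d^{1/q}\le2$ give
$$\operatorname{tr}(A_t^{q-1})\le d^{1/q}\,\Phi_t^{1-1/q}\le2\Phi_t/\Lambda .$$
By (2), each of the rounds just found has $\Phi_{t+1}\le\Phi_t/2$. By (1), no round increases $\Phi$. The initial scores ensure $\operatorname{tr}A_0\le16NdR^2$, and the choice of $m$ ensures $2^{-m/8}\le(Kd)^{-q}$. Hence
$$\Lambda^q\le\Phi_m\le2^{-m/8}(\operatorname{tr}A_0)^q\le\Big(\frac{16NR^2}K\Big)^q=(2^{-16}\Lambda)^q,$$
a contradiction. So $\|A_m\|<\Lambda$, and Step 3 completes the proof. ∎

## 5. Proof of Theorem 2

**Correctness.** By Lemma 3, we always have $|L|\le2/\alpha$. Suppose that no call to Cluster or Shrink fails. Lemma 3 with $W=I$ gives $\operatorname{dist}(\mu,L)\le10\sqrt d=R$ at the start.

If $\operatorname{dist}(\mu,L)\le R$ and $R>80\sqrt K$, then Lemmas 5 and 3 show that the next list $L'$ satisfies
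$$\operatorname{dist}(\mu,L')\le\|\mu-W\mu\|+\operatorname{dist}(W\mu,L')\le R/4+20\sqrt K\le R/2 .$$
So the invariant is maintained, and at the end $\operatorname{dist}(\mu,L)\le80\sqrt K=O(1/\sqrt\alpha)$.

The main loop runs at most $\log_2\sqrt d$ times, so there are at most $1+\log_2d\le d$ calls. Each fails with probability at most $\delta$, given that the earlier ones succeeded. The total failure probability is at most $d\delta=d^{-11}$.

**Running time.** Cluster takes time $O(Nd\,\alpha^{-1}\log d)$. In Shrink, orthonormalizing $L$ and projecting the data takes time $O(Nd/\alpha)$, because $|L|\le\min(N,2/\alpha)$.

The matrix $A$ is never formed: a product $Aw=\sum_{i\text{ active}}\langle y_i,w\rangle y_i$ costs $O(Nd)$. So the $m$ rounds cost $O(Nd\,mp)$. Over $O(\log d)$ calls, the total is $O\big(Nd(\alpha^{-1}+\log^2d)\log^2d\big)$. ∎

## 6. Proof of Theorem 1

It remains to show that the samples contain a suitable set $G$. The algorithm does not need to find this set.

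**Lemma 6.** *Let $\xi_1,\dots,\xi_n\in\mathbb R^d$ be independent, with $\mathbb E\,\xi_i\xi_i^\top\preceq I$ and $n\ge d$. With probability at least $1-2^{-11n}$, there is a set $G\subseteq[n]$ with $|G|\ge n/2$ and $\sum_{i\in G}\xi_i\xi_i^\top\preceq2^{28}|G|\,I$.*

*Proof.* Let $c=2^{26}$. We process the vectors in order and maintain a matrix $H\succ0$ with $\operatorname{tr}H^{-1}\le1/c$. Initially $H=cd\,I$. At step $i$, put $M=H+cI$, and *accept* $i$ if
$$\xi_i^\top M^{-1}\xi_i\le\tfrac12\qquad\text{and}\qquad\xi_i^\top M^{-2}\xi_i\le\tfrac c2\operatorname{tr}M^{-2}.$$
Replace $H$ by $M-\xi_i\xi_i^\top$ if $i$ is accepted, and by $M$ otherwise.

A rejection preserves the invariant because $M\succeq H$. On acceptance, the first condition gives $M-\xi_i\xi_i^\top\succ0$, and the Sherman–Morrison formula gives
$$\operatorname{tr}(M-\xi_i\xi_i^\top)^{-1}=\operatorname{tr}M^{-1}+\frac{\xi_i^\top M^{-2}\xi_i}{1-\xi_i^\top M^{-1}\xi_i}\le\operatorname{tr}M^{-1}+c\operatorname{tr}M^{-2}\le\operatorname{tr}H^{-1}.$$
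The last step applies $\frac1{h+c}+\frac c{(h+c)^2}\le\frac1h$ to each eigenvalue $h$ of $H$.

Given the past, Markov's inequality bounds the probability of rejection by $2\operatorname{tr}M^{-1}+2/c\le2^{-24}$. By a union bound over subsets of $[n]$, the probability of more than $n/2$ rejections is at most $2^n\cdot2^{-12n}$.

Otherwise the accepted set $G$ has $|G|\ge n/2$. The final matrix $H=c(d+n)I-\sum_{i\in G}\xi_i\xi_i^\top$ is positive definite, and $c(d+n)\le4c|G|$. ∎

To prove Theorem 1, apply Lemma 6 to the vectors $(x_i-\mu)/\sigma$ for the $n=\alpha N\ge d$ genuine samples. It fails with probability at most $2^{-11d}\le d^{-11}$.

When it succeeds, the rescaled data $x_i/(2^{14}\sigma)$ satisfy the hypothesis of Theorem 2 with centre $\mu/(2^{14}\sigma)$ and with $\alpha/2$ in place of $\alpha$. This holds whatever points the adversary adds. Run the algorithm on the rescaled data and multiply its output by $2^{14}\sigma$.

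The resulting list has at most $4/\alpha$ elements. With probability at least $1-2d^{-11}\ge1-d^{-10}$, one of them is within $O(\sigma/\sqrt\alpha)$ of $\mu$. ∎
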